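\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=2pt,leftmargin=2.2em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\Om}{\underline{\Omega}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\uf}{\underline{\mathsf f}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
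\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\cA}{\mathsf A}
\newcommand{\cK}{\mathsf K}
\newcommand{\cQ}{\mathsf Q}
\newcommand{\cS}{\mathsf S}
\newcommand{\frm}{\mathfrak m}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
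\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[The injectivity theorem: the optimal hypothesis]{The injectivity theorem for Du~Bois complexes:\\ the optimal vanishing hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs proved that the Grothendieck dual of $h^0(\Om^m_X)\to\Om^m_X$ is injective on cohomology if $X$ has pre-$(m-1)$-Du~Bois singularities. It is shown here that it suffices to assume $h^i(\Om^p_X)=0$ for $p<m\leq p+i$, and that the conclusion fails, even for normal varieties, if any one of these conditions is omitted. For an arbitrary variety, a sharp bound on the kernel is obtained.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
On a singular complex variety $X$ the role of the sheaves of differential forms is played by the Du~Bois complexes $\Om_X^p$ \cite{DuBois81}. The theory of higher Du~Bois singularities \cite{MOPW23,JKSY22,FL24,SVV23} compares these complexes with sheaves, in particular with $\wO_X^p:=h^0(\Om_X^p)$. One says that $X$ has \emph{pre-$m$-Du~Bois} singularities if $\wO_X^p\simeq\Om_X^p$ for all $p\leq m$. Many of the basic results of the theory depend on knowing that the natural morphism
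\begin{equation}\label{eq:main}
\RHom_X(\Om_X^m,\omega_X^\bullet)\longrightarrow\RHom_X(\wO_X^m,\omega_X^\bullet)
\end{equation}
is injective on cohomology sheaves.

For $m=0$ this is true for every variety by a theorem of Kov\'acs and Schwede \cite[Thm.~3.3]{KS16}. Musta\c t\u a and Popa proved it for $(m-1)$-Du~Bois local complete intersections \cite[Thm.~A]{MP25}. Popa, Shen, and Vo proved it for isolated pre-$(m-1)$-Du~Bois singularities and conjectured it for all pre-$(m-1)$-Du~Bois varieties \cite[Thm.~D, Conj.~G]{PSV}, and Kov\'acs proved their conjecture \cite[Thm.~1.1]{Kov25}. Since then, Ning and Nugent have extended his theorem to pairs \cite{NN25}, Ning has proved its analogue for K\"ahler differentials \cite{Ning26}, and Chen, Dirks, and Olano have found a proof by filtered duality, which also gives versions for K\"ahler differentials and for the cotangent complex \cite[Thm.~C]{CDO26}.

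Each of these statements assumes that the relevant comparison morphism is an isomorphism for every $p<m$. The purpose of this paper is to find out what happens without that assumption. First we show that a part of it is superfluous.

\begin{thm}[=Corollary~\ref{cor:injectivity}]\label{thm:A}
Let $X$ be a variety and $m\in\bN$. Assume that
\begin{equation}\label{eq:hyp}
h^i(\Om_X^p)=0\qquad\text{whenever}\qquad p<m\leq p+i.
\end{equation}
Then \eqref{eq:main} is injective on cohomology.
\end{thm}

Thus nothing is required of the sheaves $h^i(\Om_X^p)$ with $p+i<m$. For every $m\geq2$ there is a normal variety satisfying \eqref{eq:hyp} which is not even pre-$0$-Du~Bois, and on which $\Om_X^m$ is not a sheaf (Example~\ref{ex:new}).

The case $m=0$ might suggest that no hypothesis is needed at all. This is false. In fact, each one of the conditions in \eqref{eq:hyp} is indispensable.

\begin{thm}[=Theorem~\ref{thm:examples}]\label{thm:B}
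Let $0\leq p<m\leq p+i$ and set $q:=p+i+1-m$. Then there exist a normal irreducible affine variety $X$ and a closed point $x\in X$ such that
\begin{enumerate}
\item $h^i(\Om_X^p)\simeq h^q(\Om_X^m)\simeq\bC_x$,
\item all other higher cohomology sheaves of all the complexes $\Om_X^j$ vanish, and
\item \eqref{eq:main} is not injective on $h^{-q}$.
\end{enumerate}
\end{thm}

Together the two theorems determine exactly which vanishing conditions on the other Du~Bois complexes imply injectivity for the $m^{\text{th}}$ one.

\begin{cor}\label{cor:iff}
Let $m\in\bN$ and let $S$ be a set of pairs $(p,i)\in\bN^2$ with $p\neq m$ and $i>0$. The following are equivalent:
\begin{enumerate}
\item \eqref{eq:main} is injective on cohomology for every variety $X$ with $h^i(\Om_X^p)=0$ for all $(p,i)\in S$;
\item the same holds for every normal variety with this property;
\item $S$ contains every $(p,i)$ with $p<m\leq p+i$.
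\end{enumerate}
\end{cor}

Although injectivity can fail, its failure can be bounded on an arbitrary variety. Following \cite{Kov25}, let $\Om_X^{p,+}:=\Cone[\wO_X^p\to\Om_X^p]$ be the $p^{\text{th}}$ Du~Bois defect. By local duality, the kernels in question are dual to cokernels on local cohomology.

\begin{thm}[cf.~Theorem~\ref{thm:bound}]\label{thm:C}
For every variety $X$, every closed point $x\in X$, and all $m$ and $q$,
\[
\dim_\bC\coker\big[H^q_x(\wO_X^m)\to\bH^q_x(\Om_X^m)\big]\ \leq\ \sum_{p=0}^{m-1}\dim_\bC\bH_x^{m+q-1-p}(\Om_X^{p,+}).
\]
\end{thm}

The dimensions here are allowed to be infinite. Theorem~\ref{thm:bound} also treats non-closed points. Kov\'acs's theorem is the case in which all the complexes on the right are zero, and the varieties of Theorem~\ref{thm:B} give equality, with any prescribed summand as the only non-zero one. Theorems~\ref{thm:A} and~\ref{thm:C} are proved for pairs, and Theorem~\ref{thm:C} holds for K\"ahler differentials as well (Remark~\ref{rem:Kahler}). As an application we obtain a form of \cite[Conj.~H]{PSV} that is valid on every variety (Corollary~\ref{cor:vanishing}).

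For an ordinary multiple point of a hypersurface we compute the kernel exactly (Theorem~\ref{thm:hypersurface}). The computation shows, for instance, that injectivity fails for $m=1$ on the surface $x^4+y^4+z^4+x^2y^2z^2=0$.

\begin{rem}
As in \cite{KS16,PSV,Kov25}, the proofs combine the degeneration of the Hodge-to-de~Rham spectral sequence with Serre vanishing. They do not rely on the earlier injectivity theorems. In place of cyclic covers we use a hyperplane section $H$, and twist the $p$-forms by $-(m+1-p)H$. This is dual to Deligne's comparison of the Hodge and pole order filtrations \cite[3.1.11]{Del71}. A similar pattern of exponents occurs in the infinitesimal filtration used in \cite{CDO26}. The singularities at the boundary of a compactification are dealt with by allowing poles there, of an order that does not depend on $H$.
\end{rem}

The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:complexes} contain two elementary lemmas and the facts about Du~Bois complexes that we use. The twisted complexes are introduced in Section~\ref{sec:hyperplane}, and Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:injectivity}. The examples are constructed in Section~\ref{sec:examples}, and Section~\ref{sec:applications} contains the applications.

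\section{Preliminaries}\label{sec:prelim}

\noindent
A \emph{variety} is a reduced separated scheme of finite type over $\bC$, possibly reducible. A \emph{pair} $(X,\Sigma)$ consists of a variety and a closed subset. The cohomology sheaves of a complex $\cA$ are denoted by $h^i(\cA)$ and its canonical truncations by $\tau_{\leq a}\cA$ and $\tau_{>a}\cA$. The natural numbers include $0$.

\subsection{Duality}
For $\cA\in D^b_{\rm coh}(X)$ we write
\[
\sE^q(\cA):=h^{-q}\big(\RHom_X(\cA,\omega_X^\bullet)\big).
\]
If $x$ is a closed point, then by local duality $\bH^q_x(\cA)$ is the Matlis dual of $\sE^q(\cA)_x$. We let $\depth_x\cA$ be the least $q$ for which this module is non-zero, and $\infty$ if there is no such $q$.

\begin{lem}\label{lem:Serre}
Let $Y$ be a projective variety with an ample line bundle $\sO_Y(1)$, let $\phi\colon\cA\to\cA'$ be a morphism in $D^b_{\rm coh}(Y)$, and let $\sI$ be the image of $\sE^q(\phi)$. Then for $d\gg0$,
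\[
\rk\big[\bH^q(Y,\cA(-d))\to\bH^q(Y,\cA'(-d))\big]=\dim H^0(Y,\sI(d)).
\]
\end{lem}

\begin{proof}
By Grothendieck duality and Serre vanishing, for $d\gg 0$ the dual of this map is $H^0(Y,\sE^q(\cA')(d))\to H^0(Y,\sE^q(\cA)(d))$. Its image is $H^0(Y,\sI(d))$, by Serre vanishing for $\ker\sE^q(\phi)$.
\end{proof}

We will also use the following remark. If $B$ is an effective Cartier divisor and $\sF$ is coherent, then for $e\gg0$ the kernel of $\sF\to\sF(eB)$ consists of all sections supported on $B$. In particular, the image has no associated point on $B$.

\subsection{Ranks of filtered maps}

\begin{lem}\label{lem:rank}
Let $V_0\to V_1\to\dots\to V_n$ be filtered linear maps between vector spaces with filtrations $V_j=F^0\supseteq\dots\supseteq F^n=0$. Then
\[
\rk[V_0\to V_n]\leq\sum_{p=0}^{n-1}\rk\big[\gr^p_FV_p\to\gr_F^pV_{p+1}\big].
\]
\end{lem}

\begin{proof}
Let $N_p\subseteq V_0$ consist of the vectors whose image in $V_j$ lies in $F^j$ for every $j\leq p$. Then $N_0=V_0$, the space $N_n$ maps to zero in $V_n$, and $N_p/N_{p+1}$ embeds in the image of $\gr^p_FV_p\to\gr^p_FV_{p+1}$.
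\end{proof}

In our applications the filtrations come from spectral sequences. The graded pieces are then functorial subquotients of the initial terms, so the ranks on the right are at most the ranks of the corresponding maps between initial terms.

\section{Complexes of differential forms}\label{sec:complexes}

\subsection{The Deligne-Du~Bois complex of a pair}
The filtered complex $\Om^\bullet_{X,\Sigma}$ is defined as $\Cone[\Om_X^\bullet\to\Om^\bullet_\Sigma][-1]$, and $\Om^p_{X,\Sigma}:=\gr_F^p\Om^\bullet_{X,\Sigma}[p]$. The latter is an object of $D^b_{\rm coh}(X)$ in non-negative degrees, and it is contravariant in the pair. The following facts are standard; see \cite{DuBois81}, \cite[Ch.~V]{GNPP88}, \cite[Ch.~6]{Kol13}, and \cite{HJ14}.

\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}
\item\label{f:snc} If $X$ is smooth and $\Sigma$ is an snc divisor, then $\Om^\bullet_{X,\Sigma}\simeq\Omega_X^\bullet(\log\Sigma)(-\Sigma)$, and each $\Om_\Sigma^p$ is a sheaf.
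\item\label{f:descent} If $g\colon X'\to X$ is proper, and bijective over $X\setminus\Sigma$, then $\Om^p_{X,\Sigma}\simeq Rg_*\Om^p_{X',g^{-1}\Sigma}$.
\item\label{f:MV} For closed subsets $\Sigma,\Sigma'\subseteq X$ there are distinguished triangles
\begin{gather*}
\Om^p_{\Sigma\cup\Sigma'}\to\Om^p_\Sigma\oplus\Om^p_{\Sigma'}\to\Om^p_{\Sigma\cap\Sigma'}\xrightarrow{+1},\\
\Om^p_{X,\Sigma\cup\Sigma'}\to\Om^p_{X,\Sigma}\to\Om^p_{\Sigma',\Sigma\cap\Sigma'}\xrightarrow{+1}.
\end{gather*}
\item\label{f:quotient} If $g\colon X\to X/G$ is the quotient by a finite group, then $\Om^p_{X/G}\simeq(g_*\Om_X^p)^G$.
\item\label{f:Hodge} In the analytic topology, $\Om^\bullet_{X,\Sigma}$ resolves the extension by zero of $\bC_{X\setminus\Sigma}$. If $X$ is proper, then the spectral sequence $\bH^q(X,\Om^p_{X,\Sigma})\Rightarrow H_c^{p+q}(X\setminus\Sigma,\bC)$ degenerates at $E_1$ \cite{Del74}.
\end{enumerate}
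\end{thm}

\begin{defn}
Set $\wO^p_{X,\Sigma}:=h^0(\Om^p_{X,\Sigma})$ and $\Om^{p,+}_{X,\Sigma}:=\tau_{>0}\Om^p_{X,\Sigma}$. The co-filtration complex $\uf_p^{X,\Sigma}:=\Om^\bullet_{X,\Sigma}/F^{p+1}$ will always be taken in the analytic topology. For $a\in\bN$ let
\begin{align*}
\sK_a^{m,q}&:=\ker\big[\sE^q(\Om^m_{X,\Sigma})\to\sE^q(\tau_{\leq a}\Om^m_{X,\Sigma})\big]\\
&\phantom{:}=\im\big[\sE^q(\tau_{>a}\Om^m_{X,\Sigma})\to\sE^q(\Om^m_{X,\Sigma})\big],
\end{align*}
and $\sK^{m,q}:=\sK_0^{m,q}$. For $\Sigma=\emptyset$, the sheaf $\sK^{m,q}$ is the kernel of \eqref{eq:main} on $h^{-q}$. Local duality shows that $\sK_a^{m,q}=0$ for $q\leq a$.
\end{defn}

\subsection{A double complex}\label{subsec:model}
We need an actual complex that can be twisted column by column.

\begin{notation}\label{not:closure}
Let $(X,\Sigma)$ be a pair with $X$ affine. Let $Y$ be the projective closure of $X$ in some affine embedding, and $B$ the hyperplane section at infinity. Put $\sO_Y(1):=\sO_Y(B)$ and $\Gamma:=\Sigma\cup B$. We abbreviate $\Om^p:=\Om^p_{Y,\Gamma}$ and $\Om^{p,+}:=\Om^{p,+}_{Y,\Gamma}$. These restrict on $X$ to the corresponding complexes of $(X,\Sigma)$.
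\end{notation}

Choose a hyperresolution $\pi_\bullet\colon Y_\bullet\to Y$, regarded as a finite semi-simplicial smooth projective variety, such that on each connected component of each $Y_\alpha$ the set $\Gamma_\alpha:=\pi_\alpha^{-1}\Gamma$ is either everything or a (possibly empty) snc divisor. Discard the components of the first kind. Cohomological descent for $Y$ and $\Gamma$ \cite[V.3.6]{GNPP88} and Theorem~\ref{thm:facts}\ref{f:snc} give
\[
\Om^\bullet_{Y,\Gamma}\simeq R\pi_{\bullet*}\Omega^\bullet_{Y_\bullet}(\log\Gamma_\bullet)(-\Gamma_\bullet).
\]
On $Y^{\rm an}$ define
\[
\cK^{p,i}:=\bigoplus_\alpha\pi_{\alpha*}\Big(\Omega^p_{Y_\alpha}(\log\Gamma_\alpha)(-\Gamma_\alpha)\otimes\mathcal A_{Y_\alpha}^{0,i-\alpha}\Big),
\]
where $\mathcal A^{0,j}$ denotes the sheaf of smooth $(0,j)$-forms. With the usual signs, this is a bounded double complex. The vertical differential is built from $\bar\partial$ and the face maps, and is $\sO_Y$-linear. The horizontal differential is $\partial$. The column $\cK^{p,\bullet}$ represents the analytification of $\Om^p$. By GAGA, we will not distinguish between the algebraic and analytic hypercohomology of complexes with coherent cohomology on $Y$.

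\section{Hyperplane sections}\label{sec:hyperplane}

\begin{notation}\label{not:twist}
Keep the notation of \S\ref{subsec:model} and fix $m\in\bN$. For $d>0$, let $H\in|\sO_Y(d)|$ be general, so that every $H_\alpha:=\pi_\alpha^*H$ is smooth or empty and $\Gamma_\alpha+H_\alpha$ is snc. For $0\leq p\leq m$ and $k\in\bN$ set
\[
\cK_H^{p,\bullet}:=\cK^{p,\bullet}\big(-(m+1-p)H\big),\qquad\cK_k^{p,\bullet}:=\cK^{p,\bullet}\big((k+p)B-(m+1-p)H\big),
\]
and let the columns with $p>m$ be zero.
\end{notation}

A section of $\cK^{p,i}$ is determined by its restriction to the complement of $B\cup H$. Hence the twists are sheaves of forms on that complement with prescribed zeros and poles. By the Leibniz rule, $\partial$ raises the order of the pole along $B$ by at most one, and lowers the order of vanishing along $H$ by at most one. We therefore obtain double complexes, whose total complexes form a chain
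\[
\sC\subseteq\cK_H\subseteq\cK_0\subseteq\cK_1\subseteq\cdots.
\]
Here $\sC$ is the extension by zero of the constant sheaf $\bC$ on $Y\setminus(\Gamma\cup H)$, placed in degree $0$.

The next statement is the only place where Hodge theory enters the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

\begin{prop}\label{prop:Hodge}
The map $H^n(Y,\sC)\to\bH^n(Y,\cK_H)$ is surjective for every $n$.
\end{prop}

\begin{proof}
Carry out the construction of \S\ref{subsec:model} with $\Gamma\cup H$ in place of $\Gamma$, using the same hyperresolution. Let $\cK'$ be the total complex of the columns $p\leq m$. It represents $\uf_m^{Y,\Gamma\cup H}$, so $H^n(Y,\sC)\to\bH^n(Y,\cK')$ is surjective by Theorem~\ref{thm:facts}\ref{f:Hodge}. Since $\sC\subseteq\cK_H\subseteq\cK'$, it is enough to show that the second inclusion is a quasi-isomorphism. This follows if, on each $Y_\alpha$, the inclusions
\[
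\Omega^p_{Y_\alpha}(\log\Gamma_\alpha)\big(-\Gamma_\alpha-(m+1-p)H_\alpha\big)\subseteq\Omega^p_{Y_\alpha}\big(\log(\Gamma_\alpha+H_\alpha)\big)(-\Gamma_\alpha-H_\alpha)
\]
define a quasi-isomorphism of complexes in degrees $0\leq p\leq m$.

The quotient is supported on $H_\alpha$. Near a point of $H_\alpha$, write $(Y_\alpha,\Gamma_\alpha)$ as the product of $(H_\alpha,\Gamma')$, where $\Gamma':=\Gamma_\alpha\cap H_\alpha$, and a disc with coordinate $t$. Put $\sB^p:=\Omega^p_{H_\alpha}(\log\Gamma')(-\Gamma')$. In degree $p$ the quotient is
\[
\bigoplus_{e=1}^{m-p}t^e\sB^p\ \oplus\bigoplus_{e=1}^{m+1-p}t^{e-1}dt\wedge\sB^{p-1}.
\]
The terms with a fixed $e$ form a subcomplex. Up to a shift, it is the cone of multiplication by $e$ on $[\sB^0\to\dots\to\sB^{m-e}]$, and so it is acyclic.
\end{proof}

\section{The injectivity theorems}\label{sec:injectivity}

\noindent
Both theorems come from the following estimate, applied to two different families of subcomplexes.

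\begin{prop}\label{prop:key}
Fix $a,k\in\bN$ and $q\in\bZ$. There is a coherent sheaf $\sI_k$ on $Y$ with $\sI_k|_X=\sK_a^{m,q}$ such that the following holds for all $d\gg0$ and all $H$ as in Notation~\ref{not:twist}. Let $\cS_j\subseteq\cK_j$, for $j\in\bN$, be subcomplexes of sheaves of vector spaces with
\[
\sC\subseteq\cS_0\subseteq\cS_1\subseteq\cdots\qquad\text{and}\qquad\cS_j\cap\cK_j^{m,\bullet}=\tau_{\leq a}\cK_j^{m,\bullet},
\]
and put $\cQ_j:=\cK_j/(\cS_j+\cK_j^{m,\bullet})$. Then
\[
\dim H^0(Y,\sI_k(d))\leq\rk\big[\bH^{m+q-1}(Y,\cQ_0)\to\bH^{m+q-1}(Y,\cQ_k)\big].
\]
\end{prop}

\begin{proof}
Let $\sI_k$ be the image of the map obtained by applying $\sE^q$ to $\Om^m\to(\tau_{>a}\Om^m)((k+m)B)$. It restricts to $\sK_a^{m,q}$ on $X$. Consider the maps
\[
\phi_j\colon\bH^q\big(Y,\Om^m(-H)\big)\longrightarrow M_j:=\bH^q\big(Y,(\tau_{>a}\Om^m)((j+m)B-H)\big).
\]
By Lemma~\ref{lem:Serre}, $\rk\phi_k=\dim H^0(Y,\sI_k(d))$ for $d\gg0$.

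The short exact sequences
\[
0\to\big(\cK_j^{m,\bullet}/\tau_{\leq a}\cK_j^{m,\bullet}\big)[-m]\to\cK_j/\cS_j\to\cQ_j\to0
\]
give exact sequences, compatible as $j$ increases,
\[
\bH^{m+q-1}(Y,\cQ_j)\xrightarrow{\ \delta_j\ }M_j\longrightarrow\bH^{m+q}(Y,\cK_j/\cS_j).
\]
The morphism $\cK_H\to\cK_0/\cS_0$ vanishes on $\sC$, so it is zero on hypercohomology by Proposition~\ref{prop:Hodge}. The last column of $\cK_H$ represents $\Om^m(-H)$. Hence the composition of $\phi_0$ with $M_0\to\bH^{m+q}(Y,\cK_0/\cS_0)$ factors through $\bH^{m+q}(Y,\cK_H)$, and is zero. Thus $\im\phi_0\subseteq\im\delta_0$. It follows that $\im\phi_k$ is contained in the image of
\[
\bH^{m+q-1}(Y,\cQ_0)\longrightarrow\bH^{m+q-1}(Y,\cQ_k)\xrightarrow{\ \delta_k\ }M_k.\qedhere
\]
\end{proof}

\subsection{A bound for arbitrary varieties}

\begin{thm}\label{thm:bound}
Let $(X,\Sigma)$ be a pair, $x\in X$ a not necessarily closed point, and $s:=\dim\overline{\{x\}}$. Then for all $m\in\bN$ and $q\in\bZ$,
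\[
\length\sK_x^{m,q}\ \leq\ \sum_{p=0}^{m-1}(m+1-p)^s\,\length\sE^{m+q-1-p}(\Om_{X,\Sigma}^{p,+})_x,
\]
where the lengths are taken over $\sO_{X,x}$ and may be infinite.
\end{thm}

By local duality, the case $s=0$, $\Sigma=\emptyset$ is Theorem~\ref{thm:C}.

\begin{proof}
We may assume that the lengths $\ell_p$ on the right are finite. After shrinking $X$ around $x$, we may assume that it is affine and that the sheaves on the right are supported on $\overline{\{x\}}$. Use Notation~\ref{not:closure}, let $Z$ be the closure of $x$ in $Y$, and put $\sF_p:=\sE^{m+q-1-p}(\Om^{p,+})$. Choose $e$ so that, for each $p<m$, the sheaf
\[
\sG_p:=\im\big[\sF_p(-eB)\to\sF_p\big]
\]
has no associated point on $B$. Then $\sG_p$ is supported on $Z$ and has length $\ell_p$ at $x$. Note that $e$ does not depend on $d$ or $H$.

Let $\cS_j\subseteq\cK_j$ be the subcomplex formed by the sheaves $h^0(\cK_j^{p,\bullet})\subseteq\cK_j^{p,0}$. It satisfies the assumptions of Proposition~\ref{prop:key} with $a=0$. The filtration of $\cQ_j$ by columns has graded pieces
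\[
\Om^{p,+}\big((j+p)B-(m+1-p)H\big)[-p],\qquad0\leq p<m.
\]
Apply Lemma~\ref{lem:rank} to $\bH^{m+q-1}$ of the sequence $\cQ_0\to\cQ_e\to\dots\to\cQ_{me}$, and compute the ranks on the graded pieces by Lemma~\ref{lem:Serre}. Combined with Proposition~\ref{prop:key}, this shows that for $d\gg0$,
\[
\dim H^0(Y,\sI_{me}(d))\leq\sum_{p=0}^{m-1}\dim H^0\Big(Y,\sG_p\big((m+1-p)d-pe-p\big)\Big).
\]
For large $d$ the right hand side is a polynomial of degree at most $s$, in which $d^s$ has coefficient $\frac{\deg Z}{s!}\sum_p(m+1-p)^s\ell_p$. Therefore $\dim\supp\sI_{me}\leq s$. The coefficient of $d^s$ on the left is then at least $\frac{\deg Z}{s!}\length\sK_x^{m,q}$, and the statement follows.
\end{proof}

\begin{rem}\label{rem:Kahler}
For $\Sigma=\emptyset$, Theorem~\ref{thm:bound} remains true if both the kernel and the defects are defined using the morphisms $\Omega_X^p\to\Om_X^p$. Indeed, let $\sA^p$ be the quotient of $\ker[\Omega_Y^p\to\Omega^p_\Gamma]$ by its sections supported on $B$, and choose $H$ to contain no associated point of any $\sA^p$. Twisting as in Notation~\ref{not:twist} gives complexes $\cA_j$ with morphisms $\sC\to\cA_j\to\cK_j$. Now repeat the proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:bound} with $\Cone[\cA_j\to\cK_j]$ in place of $\cK_j/\cS_j$, and with its quotient by the last column in place of $\cQ_j$. When all the defects with $p<m$ vanish, this recovers the injectivity theorem for K\"ahler differentials of \cite{Ning26,CDO26}.
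\end{rem}

\subsection{Injectivity under partial vanishing}
In the previous proof we divided each column by its $h^0$. For the next result we truncate by total degree instead.

\begin{thm}\label{thm:punctured}
Let $(X,\Sigma)$ be a pair, $x\in X$ a closed point, and $m,a,q\in\bN$ with $q>a$. Assume that $h^i(\Om^p_{X,\Sigma})$ vanishes on a punctured neighborhood of $x$ whenever $p<m$ and $m+a\leq p+i\leq m+q-1$. Then
\[
\length(\sK_a^{m,q})_x\ \leq\ \dim h^{m+q-1}\big(\uf_{m-1}^{X,\Sigma}\big)_x\ \leq\ \sum_{p=0}^{m-1}\dim h^{m+q-1-p}(\Om^p_{X,\Sigma})_x.
\]
\end{thm}

\begin{proof}
The second inequality follows from the spectral sequence of the Hodge filtration, and its right hand side is finite. For the first one, we may assume that $X$ is affine and that the vanishing holds on $X\setminus\{x\}$. Use Notation~\ref{not:closure} and Notation~\ref{not:twist}, with $x\notin H$. For $(p,i)$ as in the statement, $h^i(\Om^p)$ is supported on $B\sqcup\{x\}$. Choose $e$ such that all of the maps $h^i(\Om^p)\to h^i(\Om^p)(eB)$ are zero near $B$. Again, $e$ does not depend on $d$ or $H$.

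Define $\cS_j\subseteq\cK_j$ in total degree $n$ by
\[
\cS_j^n:=\begin{cases}
\cK_j^n&\text{if }n\leq m+a-2,\\
\{\text{sections whose differential lies in }\cK_j^{m,a}\}&\text{if }n=m+a-1,\\
\ker\big[\cK_j^{m,a}\to\cK_j^{m,a+1}\big]&\text{if }n=m+a,\\
0&\text{if }n>m+a.
\end{cases}
\]
This is a subcomplex, and it meets the last column in $\tau_{\leq a}\cK_j^{m,\bullet}$. It contains $\sC$, because the sections of $\sC$ are cycles in $\cK_j^{0,0}$. So Proposition~\ref{prop:key} applies.

Let $\cK_j^{<m}$ be the quotient of $\cK_j$ by its last column. The image of $\cS_j$ in $\cK_j^{<m}$ is $\tau_{\leq m+a-1}\cK_j^{<m}$. Hence $h^n(\cQ_j)=0$ for $n<m+a$, and $h^n(\cQ_j)=h^n(\cK_j^{<m})$ for $n\geq m+a$.

Let $m+a\leq n\leq m+q-1$. The sheaf $h^n(\cQ_j)$ has a filtration with $m$ graded pieces, which are subquotients of twists of the sheaves $h^{n-p}(\Om^p)$ with $p<m$. It is therefore the direct sum of a sheaf supported on $B$ and a skyscraper sheaf at $x$. The stalk at $x$ is $h^n(\uf^{X,\Sigma}_{m-1})_x$. By the choice of $e$, and by Lemma~\ref{lem:rank} applied to stalks, the map $h^n(\cQ_j)\to h^n(\cQ_{j+me})$ is zero on the first summand. It follows that
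\[
H^{m+q-1-n}\big(Y,h^n(\cQ_j)\big)\longrightarrow H^{m+q-1-n}\big(Y,h^n(\cQ_{j+me})\big)
\]
is zero for $n<m+q-1$, and has rank at most $c:=\dim h^{m+q-1}(\uf^{X,\Sigma}_{m-1})_x$ for $n=m+q-1$.

These $q-a$ groups are the terms of the hypercohomology spectral sequence that contribute to $\bH^{m+q-1}(Y,\cQ_j)$. Set $k:=(q-a)me$. By Lemma~\ref{lem:rank} the map $\bH^{m+q-1}(Y,\cQ_0)\to\bH^{m+q-1}(Y,\cQ_k)$ has rank at most $c$. Proposition~\ref{prop:key} gives $\dim H^0(Y,\sI_k(d))\leq c$ for all $d\gg0$. Thus $\sI_k$ has finite length, at most $c$.
\end{proof}

\begin{cor}\label{cor:injectivity}
Let $(X,\Sigma)$ be a pair and $m,a\in\bN$. Assume that $h^i(\Om^p_{X,\Sigma})=0$ whenever $p<m$ and $p+i\geq m+a$. Then
\[
\RHom_X(\Om^m_{X,\Sigma},\omega_X^\bullet)\longrightarrow\RHom_X(\tau_{\leq a}\Om^m_{X,\Sigma},\omega_X^\bullet)
\]
is injective on cohomology. In particular, taking $a=0$ and $\Sigma=\emptyset$, Theorem~\ref{thm:A} holds.
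\end{cor}

\begin{proof}
We know that $\sK_a^{m,q}=0$ for $q\leq a$. For $q>a$ apply Theorem~\ref{thm:punctured} at every closed point.
\end{proof}

\begin{rem}
For $n>0$ we have $h^n(\uf^X_{m-1})\simeq h^{n+1}(F^m\Om_X^\bullet)$. So if $X$ has isolated singularities, Theorem~\ref{thm:punctured} shows that \eqref{eq:main} is injective on cohomology as soon as the analytic complex $F^m\Om_X^\bullet$ is concentrated in degree $m$. We do not know whether this condition suffices in general.
\end{rem}

\section{Examples}\label{sec:examples}

\noindent
The varieties of Theorem~\ref{thm:B} are constructed in three steps. We first find a divisor on a smooth projective variety with a thickening that has the desired cohomology. We then pass to an affine bundle, which does not change that cohomology. Finally we contract the divisor.

\subsection{A product of curves}\label{subsec:curves}
Fix integers $1\leq r\leq m$ and $q\geq0$ with $n:=m+q\geq2$. Let $(C,o)$ be the elliptic curve with an automorphism of order $4$, and set
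\[
P:=C^m\times(\bP^1)^q.
\]
Let $Z_1,\dots,Z_m$ be the preimages of $o$ under the first $m$ projections. Let $E$ be the sum of the $Z_l$ and of the preimages of $\{0,\infty\}$ under the last $q$ projections. It is an ample, hence connected, snc divisor. Put
\[
\Delta:=E+Z_1+\dots+Z_r,\qquad\sN^j:=\Omega_P^j(\log E)\otimes\big(\sO_P(-E)/\sO_P(-\Delta)\big).
\]
Let $\mu_2$ act on $\bP^1$ by $z\mapsto1/z$, and let $\varepsilon$ be its non-trivial character. Let $\chi$ be the character of $\mu_4$ on $H^0(C,\Omega^1_C)$. The group $\mu_4^m\times\mu_2^q$ acts on $P$, preserving $E$ and $\Delta$. Let $\psi$ be its character $\chi^{\boxtimes m}\boxtimes\varepsilon^{\boxtimes q}$, and let $G:=\ker\psi$.

\begin{lem}\label{lem:curves}
The space $H^i(P,\sN^j)^G$ is one-dimensional for $(j,i)=(m,q)$ and for $(j,i)=(m-r,q+r-1)$, and is zero otherwise. If $q>0$, then $H^q(P,\sN^m)^G$ is spanned by the image of a $G$-invariant class $\nu\in H^q(P,\Omega_P^m(\log E)(-E))$ that maps to zero in $H^q(P,\Omega_P^m)$.
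\end{lem}

\begin{proof}
Consider the map of bigraded representations
\begin{equation}\label{eq:Kunneth}
\bigoplus_{j,i}H^i\big(P,\Omega_P^j(\log E)(-\Delta)\big)\longrightarrow\bigoplus_{j,i}H^i\big(P,\Omega_P^j(\log E)(-E)\big).
\end{equation}
By the K\"unneth formula it is a tensor product of the analogous maps on the factors. The characters occurring on the factors, in bidegree $(j,i)$, are as follows.
\[
\begin{array}{l|ccc}
&(0,1)&(1,0)&(1,1)\\\hline
\Omega_C^\bullet(\log o)(-o)&\chi^{-1}&\chi&1\\
\Omega_C^\bullet(\log o)(-2o)&\chi^{-1}\oplus\chi&&1\\
\Omega_{\bP^1}^\bullet(\log(0+\infty))(-0-\infty)&\varepsilon&&1
\end{array}
\]
The map from the second row to the first is an isomorphism on the eigenspaces of $\chi^{-1}$ and $1$.

The $G$-invariants are the sum of the eigenspaces of $1,\psi,\psi^2$, and $\psi^{-1}$. The character $\psi^2$ does not occur, and \eqref{eq:Kunneth} is an isomorphism on the eigenspaces of $1$ and $\psi^{-1}$. The character $\psi$ occurs once on the left, in bidegree $(m-r,q+r)$, and once on the right, in bidegree $(m,q)$. The first statement now follows from the long exact cohomology sequence. Let $\nu$ span the $\psi$-eigenspace on the right. If $q>0$, then $\nu$ maps to zero in $H^q(P,\Omega_P^m)$, because $\varepsilon$ does not occur in the cohomology of $\bP^1$.
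\end{proof}

\subsection{An affine bundle}
We use a version of Jouanolou's device \cite{Jou73}. Let $\sM:=\sO_P(5E)$, which is globally generated, and let $\Pi:=|\sM|$. Set
\[
A:=P\times\underbrace{\Pi\times\dots\times\Pi}_{n},
\]
with projection $\pr\colon A\to P$. Divisors on $P$ and their pullbacks to $A$ are denoted by the same letter. Let $D_l\subset A$ be the pullback of the universal divisor on $P\times\Pi$ along the $l^{\text{th}}$ factor $\Pi$, and let $D:=D_1+\dots+D_n$. Each $D_l$ is a hyperplane in the $l^{\text{th}}$ factor of every fiber of $\pr$. The divisor $D+E$ is snc, and $D-\Delta$ is ample. The group $G$ acts diagonally on $A$ and preserves $D$. Put
\[
\sW^j:=\Omega_A^j(\log(D+E)).
\]

\begin{lem}\label{lem:bundle}
For every $j$,
\begin{enumerate}
\item\label{b:zero} $R\pr_*\sW^j\simeq\Omega_P^j(\log E)$, and
\item\label{b:positive} $H^i(A,\sW^j(kD-\Theta))=0$ for all $i>0$, $k>0$, and all divisors $\Theta$ with $0\leq\Theta\leq4kE$.
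\end{enumerate}
\end{lem}

\begin{proof}
The bundle $\sV:=\pr_*\sO_A(D_l)$ is a direct sum of copies of $\sM$. The equation of $D_l$ is a nowhere vanishing section of $\sV$; let $\sQ:=\sV/\sO_P$. Then $\Omega^1_{A/P}(\log D)\simeq\bigoplus_l(\pr^*\sQ)(-D_l)$. So for $k\geq0$ the sheaf $\sW^j(kD)$ has a filtration with graded pieces
\[
\pr^*\Omega_P^{j_0}(\log E)\otimes\bigotimes_{l=1}^n\big(\pr^*{\textstyle\bigwedge^{j_l}}\sQ\big)\big((k-j_l)D_l\big),\qquad j_0+\dots+j_n=j,
\]
where $j_l\leq\rk\sQ=\dim\Pi$ for $l\geq1$. The derived direct image of such a piece is zero if $j_l>k$ for some $l\geq1$. Otherwise it is the sheaf
\begin{equation}\label{eq:piece}
\Omega_P^{j_0}(\log E)\otimes\bigotimes_{l=1}^n\Big({\textstyle\bigwedge^{j_l}}\sQ\otimes\Sym^{k-j_l}\sV\Big).
\end{equation}
For $k=0$ this gives \ref{b:zero}.

Let $k>0$. The Koszul resolutions $0\to\sO_P\to\sV\to\dots\to\bigwedge^{j_l}\sV\to\bigwedge^{j_l}\sQ\to0$ give a left resolution of \eqref{eq:piece} whose $h^{\text{th}}$ term is a direct sum of copies of $\Omega_P^{j_0}(\log E)\otimes\sM^{nk-h}$. It remains to see that
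\[
H^{i+h}\big(P,\Omega_P^{j_0}(\log E)\otimes\sM^{nk-h}(-\Theta)\big)=0\qquad\text{for }i>0,\ h\geq0.
\]
For $h\geq n$ this holds because $\dim P=n$. For $h<n$ we have $nk-h\geq k$. In that case the sheaf is a direct sum of exterior products of line bundles of positive degree on $C$ and $\bP^1$, so it has no higher cohomology.
\end{proof}

\subsection{The contraction}
Let $N\geq2$ and put
\[
\Lambda:=N\Delta-E,\qquad\sL:=\sO_A(ND-\Lambda)=\sO_A\big(N(D-\Delta)+E\big).
\]
The line bundle $\sL$ is ample. Regard it as a subsheaf of $\sO_A(*D)$, and let $\rho\colon W\to A$ be the relative spectrum of the subalgebra that it generates. Then $G$ acts on $W$, and $\rho$ is an isomorphism over $A\setminus D$.

Near a point of $A$, let $s_l$ and $t_c$ be local equations of the components of $D$ and $E$ through that point, and let $\lambda_c$ be the corresponding coefficients of $\Lambda$. Then $W$ is the hypersurface
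\begin{equation}\label{eq:binomial}
u\prod_ls_l^N=\prod_ct_c^{\lambda_c}
\end{equation}
in the line bundle $\Spec_A\Sym\sL$, where $u$ is the fiber coordinate. Set-theoretically $\rho^{-1}(D\cup E)=E'\cup F$. Here $E':=(u=0)$ maps isomorphically to $E$, and $F:=\rho^{-1}D$ is the restriction of the line bundle to $T:=D\cap E$.

\begin{prop}\label{prop:W}
Let $N\gg0$. For every $j$ the complex $\Om^j_{W,E'}$ is a sheaf, and for $i>0$ there is an equivariant isomorphism
\[
\bH^i(W,\Om^j_{W,E'})\simeq H^i(P,\sN^j).
\]
Under this isomorphism, pullback from $H^i(P,\Omega_P^j(\log E)(-E))$ is the natural map.
\end{prop}

\begin{proof}
We use the distinguished triangle
\begin{equation}\label{eq:triangle}
\Om^j_{W,E'\cup F}\to\Om^j_{W,E'}\to\Om^j_{F,F\cap E'}\xrightarrow{+1}.
\end{equation}

\emph{Step 1: the third term.} By Theorem~\ref{thm:facts}\ref{f:snc} and~\ref{f:MV}, applied to $D$, $E$, and $D\cup E$, each $\Om_T^j$ is a sheaf. The variety $F$ is a line bundle over $T$ with zero section $F\cap E'$. Hence $R\rho_*\Om^j_{F,F\cap E'}$ is an extension of $\bigoplus_{k>0}\Om_T^{j-1}\otimes\sL^k$ by $\bigoplus_{k>0}\Om_T^j\otimes\sL^k$. Indeed, over a smooth base this is the sequence of relative differentials, and the general case follows by pulling back the line bundle to a hyperresolution of $T$. Since $D-\Delta$ is ample and $E$ is nef, Fujita vanishing \cite[1.4.35]{Laz04} shows that for $N\gg0$ these sheaves have no higher cohomology. So the third term of \eqref{eq:triangle} is a sheaf without higher cohomology.

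\emph{Step 2: the first term.} By \eqref{eq:binomial}, \'etale locally on $A$ the variety $W$ is the product of a smooth variety and a (possibly non-normal) toric variety, and $E'\cup F$ is the toric boundary. Let $\mu\colon\widetilde W\to W$ be a toroidal resolution with boundary $\widetilde D$. Then $\Omega^j_{\widetilde W}(\log\widetilde D)=(\rho\mu)^*\sW^j$. Moreover $R\mu_*\sO_{\widetilde W}(-\widetilde D)$ is the sheaf spanned by the monomials in the interior of the cone of regular monomials \cite[\S\S8.2, 9.3]{CLS11}. These are the monomials
\begin{equation}\label{eq:monomial}
\prod_ls_l^{-k_l}\prod_ct_c^{a_c}
\end{equation}
with $a_c>0$ and $Na_c>k_l\lambda_c$ for all $c$ and $l$. By Theorem~\ref{thm:facts}\ref{f:descent}, $\Om^j_{W,E'\cup F}$ is therefore a sheaf, with $\rho_*\Om^j_{W,E'\cup F}=\sW^j\otimes\sJ$, where
\[
\sJ:=\sum_{k\geq0}\sO_A(kD-\Delta_k),\qquad\Delta_k:=\lfloor k\Lambda/N\rfloor+E.
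\]
We have $\Delta_0=E$, $\Delta_1=\Delta$, and $\Delta_k\leq\Delta_{k+1}\leq(k+1)\Delta\leq4kE$ for $k>0$.

Let $\sJ'\subseteq\sJ$ be the sum of the terms with $k>0$. The intersection of $\sO_A((k+1)D-\Delta_{k+1})$ with the sum of the preceding terms is $\sO_A(kD-\Delta_{k+1})$. This gives an exact sequence
\[
0\to\bigoplus_{k>0}\sO_A(kD-\Delta_{k+1})\to\bigoplus_{k>0}\sO_A(kD-\Delta_k)\to\sJ'\to0.
\]
So $\sW^j\otimes\sJ'$ has no higher cohomology by Lemma~\ref{lem:bundle}\ref{b:positive}. Also $\sJ/\sJ'=\sO_A(-E)/\sO_A(-\Delta)$. Using Lemma~\ref{lem:bundle}\ref{b:zero} we obtain, for $i>0$,
\begin{equation}\label{eq:iso}
H^i(A,\sW^j\otimes\sJ)\xrightarrow{\ \simeq\ }H^i\big(A,\sW^j(-E)/\sW^j(-\Delta)\big)\simeq H^i(P,\sN^j).
\end{equation}

\emph{Step 3: the middle term.} By Steps 1 and 2, $\Om^j_{W,E'}$ is a sheaf, and
\[
H^i(A,\sW^j\otimes\sJ)\longrightarrow\bH^i(W,\Om^j_{W,E'})
\]
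is surjective for $i>0$. To see that it is injective, we factor \eqref{eq:iso} through it.

A local section of $\rho_*\Om^j_{W,E'}$ pulls back to a regular form on $\widetilde W$, and over $A\setminus D$ it lies in $\sW^j(-E)$. Its coefficients in a local basis of $\sW^j$ are thus combinations of monomials \eqref{eq:monomial} with $a_c>0$ and $Na_c\geq k_l\lambda_c$. If some $k_l$ is positive, then $a_c\geq\lceil\lambda_c/N\rceil$, which is the corresponding coefficient of $\Delta$. We obtain a morphism
\[
\rho_*\Om^j_{W,E'}\longrightarrow\frac{\sW^j(-E)+\sW^j(*D-\Delta)}{\sW^j(*D-\Delta)}=\sW^j(-E)/\sW^j(-\Delta).
\]
On $\sW^j\otimes\sJ$ it is the quotient map that induces \eqref{eq:iso}, as required. On forms pulled back from $\Omega_P^j(\log E)(-E)$ it is reduction modulo $\sO_A(-\Delta)$, which proves the last statement.
\end{proof}

Fix $N$ as in Proposition~\ref{prop:W}. The normalization $W^{\rm n}\to W$ is bijective. To see this, note that $W$ is smooth away from $F$. At a point of $F$, the number of analytic branches of \eqref{eq:binomial} is the greatest common divisor of the exponents of the variables vanishing there. These exponents include $N$ and some $\lambda_c\equiv-1\pmod N$, so there is only one branch. We identify $E'$ with its preimage in $W^{\rm n}$.

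As $\sL$ is ample, $\Spec_A\Sym\sL$ maps properly onto the affine cone over $(A,\sL)$, and only the zero section is contracted. Hence $X':=\Spec H^0(W^{\rm n},\sO_{W^{\rm n}})$ is a normal irreducible affine variety. The morphism $W^{\rm n}\to X'$ is proper, contracts the connected set $E'$ to a point $x'$, and is an isomorphism elsewhere. Define
\[
X_{m,q,r}:=X'/G,
\]
and let $x$ be the image of $x'$.

\begin{thm}\label{thm:examples}
The variety $X=X_{m,q,r}$ is normal, irreducible, and affine. For $i>0$,
\[
h^i(\Om_X^j)\simeq\begin{cases}\bC_x&\text{if }(j,i)=(m,q)\text{ or }(j,i)=(m-r,q+r-1),\\0&\text{otherwise.}\end{cases}
\]
If $q>0$, then $\sK^{m,q}\simeq\bC_x$. In particular, taking $r=m-p$, Theorem~\ref{thm:B} holds.
\end{thm}

\begin{proof}
The complexes $\Om^j_{X'}$ and $\Om^j_{X',x'}$ have the same higher cohomology sheaves, and they are equal for $j>0$. By Theorem~\ref{thm:facts}\ref{f:descent}, applied to $W^{\rm n}\to W$ and $W^{\rm n}\to X'$, and by Proposition~\ref{prop:W}, these sheaves are supported at $x'$, and
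\[
h^i(\Om^j_{X'})_{x'}=\bH^i(X',\Om^j_{X',x'})\simeq\bH^i(W,\Om^j_{W,E'})\simeq H^i(P,\sN^j)\qquad\text{for }i>0.
\]
The description of $h^i(\Om_X^j)$ follows from Theorem~\ref{thm:facts}\ref{f:quotient} and Lemma~\ref{lem:curves}.

Let $q>0$. The pullback of the class $\nu$ of Lemma~\ref{lem:curves} spans $\bH^q(W,\Om^m_{W,E'})^G\simeq\bH^q(X,\Om_X^m)$. Since $\nu$ vanishes in $H^q(P,\Omega_P^m)$, its pullback vanishes in $\bH^q(W,\Om_W^m)$, and hence on $W\setminus E'$. So the generator of $\bH^q(X,\Om_X^m)$ restricts to zero on $X\setminus\{x\}$. Consequently,
\[
\bH^q_x(\Om_X^m)\longrightarrow\bH^q(X,\Om_X^m)=\bH^q(X,\Om_X^{m,+})=\bH^q_x(\Om_X^{m,+})\simeq\bC
\]
is surjective. By local duality, $\bC_x\simeq\sE^q(\Om_X^{m,+})\to\sE^q(\Om_X^m)$ is injective.
\end{proof}

The same construction gives varieties covered by Theorem~\ref{thm:A} but not by \cite{Kov25}.

\begin{example}\label{ex:new}
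Let $m\geq2$. On $X_{m,0,m}$ the only non-zero higher cohomology sheaf is $h^{m-1}(\Om^0)$. This variety satisfies \eqref{eq:hyp} and is not pre-$0$-Du~Bois. For $m=2$, a surface with these invariants appears in \cite{CHWW11}; see also \cite[\S6]{Shen25}.

To obtain an example on which $\Om^m$ is not a sheaf, keep $q=0$ and $r=m$, but replace $A$ by $A\times\bP^{2m-1}$ and $D$ by $D+Q$. Here $Q\subset\bP^{2m-1}$ is a smooth quadric, and $G$ acts trivially on the new factor. The sheaf of vector fields tangent to $Q$ is the kernel of the map $\sO(1)^{\oplus2m}\to\sO(2)$ given by the partial derivatives of the equation of $Q$. This kernel is $\Omega^1_{\bP^{2m-1}}(2)$, so
\[
\Omega^j_{\bP^{2m-1}}(\log Q)(kQ)\simeq\Omega_{\bP^{2m-1}}^{2m-1-j}\big(2(m+k-j)\big).
\]
By Bott's formula, this has no higher cohomology if $k>0$ and $j\leq m$. For $k=0$ its only non-zero cohomology groups are $H^0=\bC$ for $j=0$ and $H^{m-1}=\bC$ for $j=m$. By the K\"unneth formula, Lemma~\ref{lem:bundle}\ref{b:positive} remains true for $j\leq m$, while \ref{b:zero} becomes
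\[
R\pr_*\sW^j\simeq\Omega_P^j(\log E)\oplus\Omega_P^{j-m}(\log E)[1-m].
\]
The rest of the argument is unchanged for $j\leq m$. It yields a normal irreducible variety $X$ with
\[
h^i(\Om_X^j)\simeq H^i(P,\sN^j)^G\oplus H^{i+1-m}(P,\sN^{j-m})^G\qquad\text{for }i>0,\ j\leq m.
\]
In this range the only non-zero sheaves are $h^{m-1}(\Om_X^0)$ and $h^{2m-2}(\Om_X^m)$.
\end{example}

\subsection{Hypersurfaces}
Injectivity also fails on hypersurfaces, where the kernel can be computed. Let $(R,\frm)$ be the local ring of $\mathbb A^{n+1}$ at the origin, with $n\geq2$. Let $f$ be a polynomial of multiplicity $c\geq2$ whose initial form $f_c$ defines a smooth hypersurface in $\bP^n$, and let $X$ be the germ of $(f=0)$. Give both $x_i$ and $dx_i$ degree $1$, and let $V^k\Omega_R^j$ be the module of forms of order at least $kc$. Denote also by $V^k$ the induced filtration on
\[
\Omega_f:=\Omega_R^{n+1}/df\wedge\Omega_R^n,
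\]
and let $\phi_p\colon\Omega_f/V^p\to\Omega_f/V^{p+1}$ be multiplication by $f$. For related descriptions of the Du~Bois complexes of hypersurfaces, see \cite{Ste97,MOPW23,JKSY22}.

\begin{thm}\label{thm:hypersurface}\leavevmode
\begin{enumerate}
\item\label{h:table} For $i>0$, the dual of $h^i(\Om_X^p)$ is $\ker\phi_p$ if $p+i=n$, is $\coker\phi_p$ if $p+i=n-1$, and is zero otherwise.
\item\label{h:kernel} For $0<m<n$ we have $\sK^{m,q}=0$ if $q\neq n-m$, and
\[
\sK^{m,n-m}\simeq\frac{f\Omega_f\cap V^{m+1}\Omega_f}{f\,V^m\Omega_f}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $0\leq p\leq n$. Let $\pi\colon S\to\Spec R$ be the blow-up of $\frm$, with exceptional divisor $F$. The strict transform $\widetilde X$ of $X$ is smooth and meets $F$ transversally, in $E$ say. For $i>0$ we have $h^i(\Om_X^p)=H^i(\widetilde X,\Omega^p_{\widetilde X}(\log E)(-E))$.

Use $f$ to identify $\sO_S(-\widetilde X)$ with $\sO_S(cF)$. The conormal sequence then shows that $\Omega^p_{\widetilde X}(\log E)(-E)$ is resolved by the double complex with terms
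\[
\sL_{j,e}:=\Omega_S^{p-j}(\log F)\big(((j+e)c-1)F\big),\qquad0\leq j\leq p,\quad e\in\{0,1\},
\]
in degree $-j-e$, and with differentials $df\wedge$ and $f$. As $\Omega^1_S(\log F)=(\pi^*\Omega^1_R)(F)$, the sheaf $\sL_{j,e}$ has cohomology only in degrees $0$ and $n$. Its $H^n$ is the part of degree greater than $-(j+e)c$ of
\[
H^n(S\setminus F,\sL_{j,e})=H_\frm^{n+1}(\Omega_R^{p-j}).
\]
Under the residue pairing, the inclusion of this part is dual to the surjection
\[
\widehat\Omega_R^{\,n+1-p+j}\to\Omega_R^{n+1-p+j}/V^{j+e},
\]
where the hat denotes completion. The groups $H^0$ contribute only to total degrees $\leq0$.

Consider the truncated Koszul complex $\mathsf C:=[\widehat\Omega_R^{\,n+1-p}\to\dots\to\widehat\Omega_R^{\,n+1}]$ of $df$, in degrees $0,\dots,p$. Let $\mathsf C_e$ be its quotient whose term of degree $j$ is $\Omega_R^{n+1-p+j}/V^{j+e}$. With $U:=X\setminus\{0\}$, we have shown that for $i>0$ the restriction $h^i(\Om_X^p)\to H^i(U,\Omega_U^p)$ is dual to
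\begin{equation}\label{eq:dual}
H^{n-i}\big(\Cone[\mathsf C\xrightarrow{f}\mathsf C][-1]\big)\longrightarrow H^{n-i}\big(\Cone[\mathsf C_0\xrightarrow{f}\mathsf C_1][-1]\big).
\end{equation}
The modules $\Omega_R^{n+1-p+j}/V^{j+e}$ vanish for $j<0$. So $\mathsf C_e$ has a finite filtration whose quotients are homogeneous components of the full Koszul complex of $df_c$. That complex is exact except at its last term. Hence $\mathsf C_e\simeq(\Omega_f/V^{p+e})[-p]$, which proves \ref{h:table}.

Now let $p=m$. By local duality and the exact sequence $\bH^q_\frm(\Om_X^m)\to h^q(\Om_X^m)\to H^q(U,\Omega_U^m)$, for $q>0$ the module $\sK^{m,q}$ is the cokernel of \eqref{eq:dual} with $i=q$. Since $m>0$, we have $H^m(\mathsf C)=\Omega_f$. For $q=n-m-1$, the map \eqref{eq:dual} is the surjection $\Omega_f/f\Omega_f\to\coker\phi_m$. For $q=n-m$, its image is that of $\ker[f\colon\Omega_f\to\Omega_f]$ in $\ker\phi_m$. Multiplication by $f$ identifies the cokernel with the quotient in \ref{h:kernel}.
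\end{proof}

\begin{example}\label{ex:quartic}
Let $m\geq1$, $n=4m-2$, and
\[
f=x_0^4+\dots+x_n^4+(x_0\cdots x_n)^2.
\]
The associated graded of $\Omega_f$ with respect to the order is $\big(\bC[x]/(x_0^3,\dots,x_n^3)\big)\,dx$. Its lowest degree is $4m-1$, spanned by $dx$. Its highest degree is $12m-3\geq4(m+1)$, spanned by $(x_0\cdots x_n)^2dx$. Thus $V^{m-1}\Omega_f=\Omega_f$, so $X$ is pre-$(m-2)$-Du~Bois, and $V^m\Omega_f=\frm\Omega_f$. Euler's relation gives
\[
f\,dx=\big(1-\tfrac{n+1}2\big)(x_0\cdots x_n)^2dx\quad\text{in }\Omega_f.
\]
This is a non-zero element of $V^{m+1}\Omega_f$, and it is killed by $\frm$. Therefore $\sK^{m,n-m}\simeq\bC$.
\end{example}

\section{Applications}\label{sec:applications}

\noindent
The consequences drawn from the injectivity theorem in \cite{PSV,Kov25} now hold under the weaker hypothesis, by the same arguments.

\begin{cor}
Let $X$ be a variety satisfying \eqref{eq:hyp}.
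\begin{enumerate}
\item For every point $x\in X$ and every $q$, the map $H^q_x(\wO_X^m)\to\bH_x^q(\Om_X^m)$ is surjective. In particular, $\depth_x\Om_X^m\geq\depth_x\wO_X^m$ at every closed point.
\item If $\wO_X^m\to\Om_X^m$ has a left inverse, then it is an isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is dual to Theorem~\ref{thm:A} under local duality. A left inverse makes \eqref{eq:main} surjective on cohomology. It is then an isomorphism by Theorem~\ref{thm:A}, and biduality gives the second statement.
\end{proof}

Theorem~\ref{thm:C} gives a vanishing theorem with no assumption on the singularities. When the set $I$ below is empty, it is \cite[Conj.~H]{PSV}, which was proved in \cite{Kov25}.

\begin{cor}\label{cor:vanishing}
Let $X$ be a variety, $x\in X$ a closed point, and $m\in\bN$. Let $I$ be the set of those $p<m$ for which $\Om_X^p$ is not a sheaf near $x$, and put
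\[
\delta:=\min\Big(\{\depth_x\wO_X^m-1\}\cup\{\depth_x\wO_X^p+p-m\mid p\in I\}\Big).
\]
Then $\depth_x\Om_X^{m,+}\geq\delta$. If $\Om_X^m$ is a sheaf outside a closed subset of dimension $s$, then
\[
h^i(\Om_X^m)_x=0\qquad\text{for}\qquad0<i<\delta-s.
\]
\end{cor}

\begin{proof}
Put $e_p:=p+\depth_x\Om_X^{p,+}$ and $d_p:=p+\depth_x\wO_X^p$. For any $j$, consider the exact sequence
\[
\bH^q_x(\Om_X^j)\to\bH_x^q(\Om_X^{j,+})\to H_x^{q+1}(\wO_X^j).
\]
By Theorem~\ref{thm:C}, the first map is zero if $j+q-1<e_p$ for all $p<j$. The last term is zero if $j+q+1<d_j$. Hence
\[
e_j\geq\min\big(\{d_j-1\}\cup\{e_p+1\mid p<j\}\big).
\]
For $p<m$ not in $I$ we have $e_p=\infty$. By induction, $e_p+1\geq\min_{p'\in I}d_{p'}$ for every $p\in I$. Taking $j=m$ gives $e_m\geq m+\delta$, which is the first statement.

Near $x$, the dual of $\Om_X^{m,+}$ therefore lies in degrees $\leq-\delta$, and its cohomology sheaves have support of dimension at most $s$. The dual of such a sheaf lies in degrees $\geq-s$. By biduality, $\Om_X^{m,+}$ lies in degrees $\geq\delta-s$ near $x$.
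\end{proof}

\end{document}
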